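\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal{C}}\newcommand{\E}{\mathcal{E}}\newcommand{\J}{\mathcal{J}}
\newcommand{\Zc}{\mathcal{Z}}\newcommand{\Lc}{\mathcal{L}}\newcommand{\Oc}{\mathcal{O}}
\newcommand{\hs}{\heartsuit}\newcommand{\op}{\mathrm{op}}\newcommand{\B}{\mathrm{B}}
\newcommand{\BQ}{\mathrm{BQ}}\newcommand{\BQh}{\mathrm{BQ}^h}
\DeclareMathOperator{\K}{K}\DeclareMathOperator{\GW}{GW}\DeclareMathOperator{\Pn}{Pn}
\DeclareMathOperator{\Hyp}{Hyp}\DeclareMathOperator{\Met}{Met}\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Iso}{Iso}\DeclareMathOperator{\Surg}{Surg}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator*{\colim}{colim}
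\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\TwAr}{TwAr}
\DeclareMathOperator{\FunEx}{Fun^{Ex}}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Vect}{Vect}\DeclareMathOperator{\Spec}{Spec}

\newtheorem{ithm}{Theorem}\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem*{slogan}{Slogan}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}\newtheorem{lmm}[thm]{Lemma}\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{idefi}{Definition}
\newtheorem{defi}[thm]{Definition}\newtheorem{rmq}[thm]{Remark}\newtheorem{ex}[thm]{Example}

\title{Theorems of the Heart for Forms and for Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a theorem of the heart for the Grothendieck--Witt theory of Poincar\'e $\infty$-categories with a bounded heart structure. It follows that a weakly idempotent complete exact $\infty$-category with forms has the same Grothendieck--Witt space as its stable envelope. This was known for split exact structures, for ordinary categories, and in the hyperbolic case, where it is Saunier's theorem of the heart. We then extend Saunier's theorem for the K-theory of endomorphisms from weight structures to heart structures with noetherian Ext-modules, and show that it is false for general heart structures. For vector bundles on a regular variety, it holds exactly when the variety is proper over an affine scheme.
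\end{abstract}

\tableofcontents
\vspace{2em}

A theorem of the heart computes an invariant of a stable category from a much smaller subcategory. In \cite{Sau}, Saunier proves two such theorems in the language of \emph{heart structures}. A heart structure on a stable category $\C$ consists of two full subcategories closed under extensions, $\C_{\geq0}$ closed under finite colimits and $\C_{\leq0}$ under finite limits, such that every $X$ fits in an exact sequence $X'\to X\to \Sigma X''$ with $X'\in\C_{\leq0}$ and $X''\in\C_{\geq0}$. The heart $\C^\hs=\C_{\geq0}\cap\C_{\leq0}$ is an exact category. For a weight structure, the mapping spectra between objects of the heart are moreover connective, so that all its exact sequences split. The two theorems are the following:
\begin{itemize}
\item[(S1)] For a bounded heart structure, $\K(\C^\hs)\to\K(\C)$ is an equivalence \cite[Theorem 3.1]{Sau}.
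\item[(S2)] For a bounded weight structure, $\K(\End(\C^\hs))\to\K(\End(\C))$ is an equivalence \cite[\S3.2]{Sau}.
\end{itemize}

Saunier and Winges \cite{SW} have since shown that every weakly idempotent complete exact category $\E$ is the heart of its stable envelope $\Stab(\E)$, which turns (S1) into a Gillet--Waldhausen theorem for all exact categories. Harpaz and Marlowe \cite{HM} have reproved (S1) using localization sequences. For the parallel theory of t-structures, see \cite{BarHeart,Efi}.

The result for weight structures which (S1) generalizes is, however, only the hyperbolic case of a theorem about forms. Hebestreit and Steimle \cite{HS} show that the Grothendieck--Witt space of a Poincar\'e category with a suitable weight structure is that of its heart. Schlichting \cite{Sch24} and Marlowe--Schlichting \cite{MS} prove the analogous statement for exact 1-categories with forms. As the introduction of \cite{HS} points out, these results are incomparable: the first allows ring spectra but only split exact sequences, and the second allows non-split sequences but no ring spectra. Already the endomorphisms of projective modules over a connective ring spectrum escape both. Our first goal is a theorem covering all of these cases, and it rests on the following observation.

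\begin{slogan}
The connectivity needed for algebraic surgery only has to hold after passing to a cover.
\end{slogan}

\begin{idefi}
A \emph{Poincar\'e heart category} is a Poincar\'e category $(\C,\Phi)$ with a bounded heart structure such that the duality exchanges $\C_{\geq0}$ and $\C_{\leq0}$. It is \emph{locally connective} if, for $P\in\C^\hs$, every element of a negative homotopy group of $\Phi(P)$ vanishes after pullback along some exact projection $P'\twoheadrightarrow P$.
\end{idefi}

Every Poincar\'e heart category has a canonical locally connective approximation $\Phi^\hs\to\Phi$, with the same duality and the same spaces of forms on the heart. We define $\GW(\C^\hs,\Phi)$ by the hermitian Q-construction.

\begin{ithm}[Hermitian theorem of the heart]\label{A}
For every Poincar\'e heart category $(\C,\Phi)$ there is a natural equivalence $\GW(\C^\hs,\Phi)\simeq\GW(\C,\Phi^\hs)$. If $(\C,\Phi)$ is locally connective, the inclusion of the heart induces an equivalence
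\[\GW(\C^\hs,\Phi)\xrightarrow{\ \simeq\ }\GW(\C,\Phi).\]
\end{ithm}

The theorem can also be stated without reference to an ambient stable category. We call \emph{form category} the higher version of a weakly idempotent complete exact form category in Schlichting's sense (Definition \ref{formcat}).

\begin{ithm}[Hermitian Gillet--Waldhausen theorem]\label{B}
For every form category $(\E,\phi)$ there is a derived Poincar\'e structure $\Phi$ on $\Stab(\E)$, and $\GW(\E,\phi)\to\GW(\Stab(\E),\Phi)$ is an equivalence.
\end{ithm}

For hyperbolic categories, Theorem \ref{A} is (S1), which is an input to our proof. For weight structures, it is the comparison of the hermitian Q-construction with the cobordism category in \cite{HS}. That paper also describes the answer as a group completion, a step which is specific to the split case and which we do not treat.

Like \cite{HS}, which adapts the method of Galatius and Randal-Williams \cite{GRW}, we use Ranicki's surgery below the middle dimension. There are two differences. First, we never perform surgery on morphisms. Following the philosophy of \cite{CDH2}, we instead separate off the contribution of K-theory, which (S1) controls, and work with a bordism invariant remainder. Second, in a non-split heart, surgery data exist only after passing to covers. We show that they nevertheless form a contractible category, by combining a sifted colimit with the fibre product argument from Quillen's resolution theorem \cite{Qui}.

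\medskip
Our second goal concerns (S2), which extends a result of Blumberg, Gepner and Tabuada for discrete rings \cite{BGT}. Write $\Ext^i(P,P')=\pi_{-i}\map(P,P')$. For a weight structure these groups vanish when $i\geq1$ and $P,P'\in\C^\hs$. Finiteness turns out to be enough.

\begin{ithm}[Theorem of the heart for endomorphisms]\label{C}
Let $\C$ have a bounded heart structure such that $\Ext^i(P,P')$ is a noetherian right $\Ext^0(P,P)$-module for all $i\geq1$ and $P,P'\in\C^\hs$. Then
\[\K(\End(\C^\hs))\xrightarrow{\ \simeq\ }\K(\End(\C)).\]
\end{ithm}

Theorem \ref{A} gives a hermitian version as well (Corollary \ref{GWEnd}). One would like to drop the finiteness hypothesis altogether. This is impossible, and for regular schemes we can say exactly what happens.

\begin{ithm}\label{D}
Let $X$ be a regular separated scheme of finite type over a noetherian ring. The following are equivalent:
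\begin{itemize}
\item[(i)] The morphism $X\to\Spec\Gamma(X,\Oc_X)$ is proper.
\item[(ii)] The map $\K(\End(\Vect(X)))\to\K(\End(\Perf(X)))$ is an equivalence.
\item[(iii)] This map is surjective on $\pi_0$.
\end{itemize}
\end{ithm}

In particular the theorem of the heart for endomorphisms fails on the punctured affine plane. This confirms the expectation in the closing remark of \cite{Sau} that the theorem fails for $(-1)$-connective coefficients. For singular schemes with an ample family of line bundles we prove only that (i) implies (ii).

\medskip\noindent\textbf{Conventions.} Category means $\infty$-category. We write $\iota$ for the core, $\map$ for mapping spectra, $Y/X$ for the cofibre of a map $X\to Y$, and $\K$ for connective K-theory. We set $\C_{\geq a}=\Sigma^a\C_{\geq0}$, $\C_{\leq b}=\Sigma^b\C_{\leq0}$ and $\C_{[a,b]}=\C_{\geq a}\cap\C_{\leq b}$. A heart structure is bounded if the $\C_{[-n,n]}$ exhaust $\C$. Extension-closed subcategories contain $0$ and carry the inherited exact structure.

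\section{The hermitian Q-construction for exact categories}

In this section we define the Grothendieck--Witt space of an exact category, and extract from the hermitian Q-construction a part which is invariant under bordism.

A Poincar\'e category is a stable category $\C$ with a reduced 2-excisive functor $\Phi:\C^\op\to\Sp$ whose cross-effect is $\B(X,Y)\simeq\map(X,DY)$ for a duality $D$. There is a natural exact sequence
\[\B(X,X)_{hC_2}\to\Phi(X)\to\Lambda(X)\]
with $\Lambda$ an exact functor, the \emph{linear part}. We write $\Phi^{[m]}=\Sigma^m\Phi$, and $\Pn(\C)$ for the space of Poincar\'e objects, that is, of pairs $(X,q)$ with $q\in\Omega^\infty\Phi(X)$ inducing an equivalence $X\simeq DX$. We use the following facts from \cite{CDH1} and \cite[\S2]{CDH2}.

\begin{itemize}
\item[(P1)] Poincar\'e categories form a semiadditive category. The category $\FunEx(\C',\C)$ is Poincar\'e with duality $f\mapsto DfD$, and its Poincar\'e objects are the Poincar\'e functors.

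\item[(P2)] The functor $\Hyp(\C)=(\C\times\C^\op,\map)$ is left and right adjoint to the forgetful functor $U$ from Poincar\'e categories to stable categories, and $\Pn\Hyp(\C)\simeq\iota\C$.

\item[(P3)] The Poincar\'e category $\Met(\C)$ consists of the arrows $L\to X$, with the functor $\fib(\Phi(X)\to\Phi(L))$. Its Poincar\'e objects are Poincar\'e objects with a Lagrangian. Taking $K=\fib(L\to X)$ naturally identifies $\Pn\Met(\C)$ with the space of all pairs $(K,q)$ with $q\in\Omega^\infty\Phi^{[-1]}(K)$.

\item[(P4)] Let $Q_n\C$ be the category of diagrams $(X_{jk})_{j\leq k}:\TwAr[n]\to\C$ in which all squares are cartesian, with the functor $\lim\Phi(X_{jk})$. These form a simplicial Poincar\'e category, and $\Pn Q_\bullet\C$ is a complete Segal space. We call the associated category $\Cob(\C)$ and its arrows cobordisms.\footnote{In \cite{CDH2} this category is denoted $\Cob(\C,\Phi^{[-1]})$.} A form on a span $X_0\leftarrow W\to X_1$ is a cobordism if and only if $X_0,X_1$ are Poincar\'e and the induced map $\fib(W\to X_0)\to\Omega D\fib(W\to X_1)$ is an equivalence. The $Q_n$ commute with each other and with $\Hyp$, $\Met$ and $\FunEx(\C',-)$.

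\item[(P5)] For a Poincar\'e object $(M,q)$, let $\Iso(M)$ be the category of maps $L\to M$ equipped with a nullhomotopy of $q|_L$. Sending a cobordism $M_0\leftarrow N\to M$ to its \emph{surgery datum} $L=\fib(N\to M_0)$ gives an equivalence $\iota(\Cob(\C)_{/M})\simeq\iota\Iso(M)$. The inverse is given by $N=L^\perp=\fib(M\to DL)$ and $M_0=L^\perp/L$.

\item[(P6)] For a map $L\to L'$, the spectrum $\Phi(L'/L)$ is the fibre of $\Phi(L')\to\Phi(L)\times_{\B(L,L)}\B(L',L)$.
\end{itemize}

We write $X_j$ for $X_{jj}$. An object of $Q_{p+1}\C$ is equivalently a \emph{flag}
\[L_0\to\dots\to L_p\to N_p\to\dots\to N_0\to M,\]
where $M=X_{p+1}$, $N_i=X_{p-i,p+1}$ and $N_i/L_i=X_{p-i}$. The dual flag has entries $L_i(DX)=D(M/N_i)$ and $N_i(DX)=D(M/L_i)$. The graded pieces of a flag are $X_0$, the fibres of the left legs $X_{j,j+1}\to X_j$, and the cofibres of the right legs $X_{j,j+1}\to X_{j+1}$. The duality dualizes them and reverses their order.

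\begin{defi}
A \emph{Poincar\'e pair} is a Poincar\'e category $\C$ with a full subcategory $\E$ closed under extensions and duality. We usually denote it by $\E$. A map of pairs is a Poincar\'e functor preserving the subcategories. We define pairs
\[\Hyp(\E)=\E\times\E^\op,\qquad\Met(\E)=\{L\to X: L,\,X/L\in\E\},\]
and we let $Q_n\E$ consist of the flags with all graded pieces in $\E$. Finally,
\[\BQh(\E)=|\Pn Q_\bullet\E|,\qquad\BQ(\E)=|\iota Q_\bullet\E|,\qquad\GW(\E)=\fib\big(\BQh(\E)\to\BQ(\E)\big).\]
\end{defi}

Thus $\BQ(\E)$ realizes the usual Q-construction $Q(\E)$, and $\BQh(\Hyp\E)\simeq\BQ(\E)$. For exact 1-categories, this definition of $\GW$ is that of \cite{Sch10,Sch24}. For $\E=\C$, it gives the Grothendieck--Witt space of \cite{CDH2}, by the Bott--Genauer sequence.

The category of pairs is semiadditive and $\BQh$ preserves finite products, so it takes values in commutative monoids. These are groups, since the diagonal is a Lagrangian of $(X,-q)\oplus(X,q)$. We regard them as connective spectra. The adjunctions of (P2) restrict to pairs, the target of $U$ now being stable categories with an extension-closed subcategory.

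The next lemma is known for stable categories \cite{CDH2} and for exact 1-categories \cite{Sch10}.

\begin{lmm}\label{met}
The map $\Met(\E)\to\Hyp(\E)$ adjoint to $(L\to X)\mapsto X/L$ induces equivalences on $\BQ$ and on $\BQh$.
\end{lmm}
\begin{proof}
The underlying functor is $(L\to X)\mapsto(X/L,DL)$, so the claim for $\BQ$ is the additivity theorem \cite{BarK}.

By (P3) applied to each $Q_n\C$, the space $\BQh(\Met\E)$ realizes the following category $\mathcal M$. Its objects are pairs $(K,q)$ with $K\in\Omega\E$ and $q\in\Omega^\infty\Phi^{[-1]}(K)$. Its arrows are spans $K_0\twoheadleftarrow N\hookrightarrow K_1$ in $Q(\Omega\E)$ with a path $q_0|_N\simeq q_1|_N$. We must show that the forgetful functor $u:\mathcal M\to Q(\Omega\E)$ is a weak homotopy equivalence. By Quillen's Theorem A \cite[4.1.3.1]{HTT}, it suffices that each comma category $u_{/T}$ be weakly contractible.

Call a span backward if its right leg is an equivalence, and forward if its left leg is. These classes form a factorization system \cite[Proposition 4.9]{HHLN}. Hence the forward arrows span a reflective subcategory of $Q(\Omega\E)_{/T}$, and the units are backward. By the description of the arrows of $\mathcal M$, a backward arrow $K\twoheadleftarrow N=N$ has the $u$-cocartesian lift $(K,q)\to(N,q|_N)$. So the objects of $u_{/T}$ whose arrow to $T$ is forward also span a reflective subcategory. An arrow in this subcategory is an exact inclusion over $T$ together with a path of forms. Since $\Phi(0)=0$, the object $0\hookrightarrow T$ is initial in it.
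\end{proof}

\begin{defi}
Let $G=\Hyp\circ\, U$ be the comonad on pairs given by the adjunction $\Hyp\dashv U$. We set
\[\Lc(\E)=\cofib\big(|\BQh(G^{\bullet+1}\E)|\to\BQh(\E)\big).\]
\end{defi}

\begin{lmm}\label{Lprops}
The functor $\Lc$ preserves finite products and has the following properties.
\begin{itemize}
\item[(i)] A map of pairs which is an equivalence on $\BQ$ is an equivalence on $\BQh$ if and only if it is one on $\Lc$.
\item[(ii)] If an augmented simplicial pair is sent to colimit diagrams by $\BQ$ and by $\BQh$, then it is sent to a colimit diagram by $\Lc$.
\item[(iii)] $\Lc(\Hyp\E)=0$ and $\Lc(\Met\E)=0$.
\end{itemize}
\end{lmm}
\begin{proof}
The functors $G$ and $\BQh$ preserve finite products, hence so does $\Lc$. We have $\BQh(G^{p+1}\E)\simeq\BQ(UG^p\E)$, and $UG^p\E$ is naturally a finite product of copies of $\E$ and $\E^\op$. This gives (i) and (ii). The bar resolution of $\Hyp\E$ is split, so $\Lc(\Hyp\E)=0$. The vanishing on $\Met\E$ then follows from (i) and Lemma \ref{met}.
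\end{proof}

\begin{prop}[Bordism invariance]\label{bord}
Let $f_0,f_1:(\C,\E)\to(\C',\E')$ be maps of pairs, and let $f_0\leftarrow w\to f_1$ be a cobordism in $\FunEx(\C,\C')$ with surgery datum $t$. If $t(\E)\subset\E'$ or $t(\E)\subset\Omega\E'$, then $\Lc(f_0)\simeq\Lc(f_1)$.
\end{prop}
\begin{proof}
Reversing the cobordism replaces $t$ by $\Omega DtD$, so we may assume $t(\E)\subset\E'$. Then $w$ and $DwD$ send $\E$ into $\E'$. Write $\bar f_0$ for $f_0$ with the opposite form. The map $w\to\bar f_0\oplus f_1$ is a Lagrangian with cofibre $DwD$, so $\bar f_0\oplus f_1$ factors through the pair $\Met(\E')$. By Lemma \ref{Lprops}, $\Lc(\bar f_0)+\Lc(f_1)\simeq0$. The identity cobordism of $f_0$ gives $\Lc(\bar f_0)+\Lc(f_0)\simeq0$ in the same way.
\end{proof}

\section{Heart structures on Poincar\'e categories}
\subsection{Generalities on covers}

A \emph{cover} of an object $X\in\C_{\geq0}$ is a map $P\to X$ with $P\in\C^\hs$ and cofibre in $\C_{\geq1}$. We will use the following consequences of the closure axioms without comment. Maps with cofibre in $\C_{\geq1}$ are stable under composition and pullback. The covers of an object of $\C^\hs$ are the exact projections onto it. If a cover of $X$ factors through $P'\in\C^\hs$, then $P'\to X$ is a cover.

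\begin{lmm}\label{covers}
Let $(\C_{\geq0},\C_{\leq0})$ satisfy the closure axioms of a heart structure, and suppose that the $\C_{[-n,n]}$ exhaust $\C$. This pair is a heart structure if and only if every object of $\C_{\geq0}$ has a cover. In that case, $\C_{\geq0}$ is the closure under extensions of the $\Sigma^i\C^\hs$ for $i\geq0$, and dually for $\C_{\leq0}$.
\end{lmm}
\begin{proof}
In a decomposition $X'\to X\to\Sigma X''$ of $X\in\C_{\geq0}$, the object $X'$ is an extension of $X$ by $X''$, so $X'\to X$ is a cover.

Conversely, objects of $\C_{\geq1}$ have a trivial decomposition. For $X\in\C_{\geq-r}$ with $r\geq0$, a shifted cover gives an exact sequence $\Sigma^{-r}P\to X\to Y$ with $Y\in\C_{\geq-r+1}$. By induction $Y$ has a decomposition $Y'\to Y\to\Sigma Y''$. The fibre of $X\to\Sigma Y''$ is an extension of $Y'$ by $\Sigma^{-r}P$, so it lies in $\C_{\leq0}$.

Finally, a cover of an object of $\C_{[0,b]}$ with $b\geq1$ has cofibre in $\C_{[1,b]}$. The last claim follows by induction on $b$.
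\end{proof}

\begin{defi}
A functor $\Psi:(\C^\hs)^\op\to\Sp$ is \emph{locally $n$-connective} if, for $i<n$, every element of $\pi_i\Psi(P)$ is killed by some cover $P'\to P$. We omit $n$ when it is $0$, and apply the same terms to functors on $\C^\op$ by restriction.
\end{defi}

Since covers compose, the locally $n$-connective functors are closed under extensions, cofibres and arbitrary sums, and hence under all colimits. Part (i) of the next lemma is the left speciality of the heart used in \cite{SW,LS}.

\begin{lmm}\label{local}
\begin{itemize}
\item[(i)] For $Y\in\C_{\geq0}$, the functor $\map(-,Y)$ is locally connective.
\item[(ii)] In a Poincar\'e heart category, $P\mapsto\B(P,P)$ is locally connective, and $\Phi$ is locally connective if and only if $\Lambda$ is. In that case $P\mapsto\Phi(\Sigma^{-n}P)$ is locally $n$-connective for all $n\geq0$.
\end{itemize}
\end{lmm}
\begin{proof}
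For $k\geq1$, the fibre of a map $\alpha:P\to\Sigma^kY$ lies in $\C_{\geq0}$. Composing a cover of this fibre with its map to $P$ gives a cover of $P$ which kills $\alpha$. This proves (i).

Taking $Y=DP$ gives the claim about $\B$. The rest follows from the exact sequence $\B(X,X)_{hC_2}\to\Phi(X)\to\Lambda(X)$, since replacing $P$ by $\Sigma^{-n}P$ shifts $\B$ by $2n$ and $\Lambda$ by $n$.
\end{proof}

\begin{lmm}\label{closure}
Let $\C$ be a locally connective Poincar\'e heart category. Then so is $\Hyp(\C)$, with connective part $\C_{\geq0}\times(\C_{\leq0})^\op$. So is $Q_k\C$, a flag being connective or coconnective when all its graded pieces are.
\end{lmm}
\begin{proof}
The first claim holds because $\Hyp(\C)$ has zero linear part.

For the second, write flags as $Y_1\to\dots\to Y_m$ with $m=2k+1$. Let $e_j:\C\to Q_k\C$ be the left adjoint of $Y\mapsto Y_j$; the only nonzero graded piece of $e_jP$ is $P$, in position $j$. If $Y$ is connective, so are all the $Y_j$. Any choice of covers $P_j\to Y_j$ then yields a cover
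\[\textstyle\bigoplus_j e_jP_j\to Y,\]
because on the $j$-th graded piece this map is the composite $P_j\to Y_j\to Y_j/Y_{j-1}$. By Lemma \ref{covers} we have a bounded heart structure, and the duality exchanges its two halves.

The linear part of $Q_k\C$ is $\lim\Lambda(X_{jl})\simeq\Lambda(\colim X_{jl})\simeq\Lambda(Y_m/Y_k)$. Its composite with $e_j$ is $\Lambda$ or $0$. Given $Y$ in the heart and a class of negative degree, we can therefore choose each $P_j\to Y_j$ so as to kill the restriction of the class to $e_jY_j$. The displayed cover then kills the class, and Lemma \ref{local} concludes.
\end{proof}

\subsection{On the category of surgery data}

We first record how surgery behaves in chains. In the next two lemmas, $\C$ is any Poincar\'e category.

\begin{lmm}\label{chains}
For every Poincar\'e object $M$ there is an equivalence $\Cob(\C)_{/M}\simeq\Iso(M)^\op$. In other words, sending a flag to $(M,L_0\to\dots\to L_p)$ identifies $\Pn Q_{p+1}\C$, naturally in $[p]$, with the space of Poincar\'e objects $M$ equipped with a functor $[p]\to\Iso(M)$.
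\end{lmm}
\begin{proof}
A form on a flag identifies $q|_{N_i}$ with the pullback of a form on $N_i/L_i$, compatibly in $i$. This gives compatible nullhomotopies of the $q|_{L_i}$ and defines the map. Both sides are Segal spaces, and the case $p=0$ is (P5).

For $p=1$, fix $f:L\to M$ in $\Iso(M)$. By (P5) and the Segal condition, we must show that arrows $L\to L'$ of $\Iso(M)$ correspond, through $L''=L'/L$, to objects of $\Iso(L^\perp/L)$. Fix the extension $L'$, that is, the boundary map $L''\to\Sigma L$. A lift of this map to $L^\perp/L$ is a map $L'\to L^\perp$ under $L$. This amounts to an extension $f':L'\to M$ of $f$ together with a nullhomotopy $h$ of the pairing of $f'$ and $f$ in $\B(L',L)$, extending the given one in $\B(L,L)$. By (P6), a nullhomotopy of the resulting form on $L''$ is a nullhomotopy of $q|_{L'}$ which extends the given one on $L$ and induces $h$. Taken together, these data are just $f'$ and a nullhomotopy of $q|_{L'}$ extending the given one.
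\end{proof}

\begin{lmm}\label{squares}
Let $L_\bullet\to L'_\bullet$ be a natural transformation of functors $[p]\to\Iso(M)$, and let $X,X'$ be the corresponding Poincar\'e objects of $Q_{p+1}\C$. There is a cobordism $X'\leftarrow W\to X$ whose surgery datum is the flag $T$ with
\[L_i(T)=\fib(L_i\to L_i'),\qquad N_i(T)=M(T)=0.\]
\end{lmm}
\begin{proof}
Lemma \ref{chains} gives a functor $[1]\times[p+1]\to\Cob(\C)$ from $X'$ to $X$, constant on the last vertex. Unwinding it, we get a diagram on $\TwAr[1]\times\TwAr[p+1]$ with a form. Its middle row $W$ has entries
\[W_{jk}\simeq X'_{jk}\times_{X'_k}W_k\simeq W_j\times_{X_j}X_{jk}.\]
Each square of $W$ comes from a simplex $(0,j)\to(0,j')\to(1,k')\to(1,k)$, so it is cartesian. We thus have a span in $Q_{p+1}\C$ with a form.

Put $T=\fib(W\to X')$ and $T'=\fib(W\to X)$. The formulas give $T_{jk}\simeq T_k$ and $T'_{jk}\simeq T'_j$. So the right legs of $T$ and the left legs of $T'$ are equivalences, and hence so are the right legs of $\Omega DT'$. The map $T\to\Omega DT'$ is an equivalence on vertices, because each $W_j$ is a cobordism. It is therefore an equivalence, and $W$ is a cobordism.

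Finally $T_{p+1}=0$ and $T_{p-i}=L_i'/L_i$. Thus $M(T)=N_i(T)=0$ and $L_i(T)=\Omega(L_i'/L_i)$.
\end{proof}

The following proposition is where local connectivity is used.

\begin{prop}\label{contr}
Let $\C$ be a locally connective Poincar\'e heart category, let $n\geq1$, and let $M\in\C_{[-n,n]}$ be a Poincar\'e object. The full subcategory $\Surg(M)\subset\Iso(M)$ of those $L$ with $L\in\C_{[-n,-n]}$ and $M/L\in\C_{\geq-n+1}$ is weakly contractible.
\end{prop}
\begin{proof}
Let $\J\subset\C_{/\Sigma^nM}$ be the full subcategory of covers, and put $\Psi(P)=\Phi(\Sigma^{-n}P)$. Let $T(P)$ be the space of nullhomotopies of the restriction of $q$ to $\Sigma^{-n}P$. Then $\Surg(M)$ is the category of elements of the presheaf $T$ on $\J$, so we must show that $\colim T$ is contractible. All colimits in this proof are over $\J^\op$ unless indicated otherwise.

\emph{Step 1: $\J^\op$ is sifted.} The category $\J$ is nonempty and has binary coproducts, given by direct sums. For $P,P'\in\J$, the category of objects of $\J$ with maps to $P$ and $P'$ also has binary coproducts. It is nonempty: the pullback $P\times_{\Sigma^nM}P'$ is connective, and any cover of it is an object of $\J$. A nonempty category with binary coproducts is weakly contractible, which proves the claim.

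\emph{Step 2: $\colim\Psi=0$.} Let $F:(\C^\hs)^\op\to\Sp$ be additive, and put $V=\colim F$. The functor $\oplus:\J^\op\times\J^\op\to\J^\op$ is right adjoint to the diagonal, hence cofinal. So the colimit of $F(P\oplus P')$ over pairs $(P,P')$ is $V$. The inclusions of the two summands are natural transformations in $\J$, so each induces the identity of $V$. Together they induce an equivalence $V\to V\oplus V$, since $F$ is additive. Hence $V=0$.

This applies to $\Lambda$ and to each variable of $\B$. By Step 1, the colimit of $\B(P,P)$ is that of $\B(P,P')$ over pairs, so it vanishes too. The claim follows from the exact sequence relating $\B$, $\Phi$ and $\Lambda$.

\emph{Step 3: $\colim\tau_{\geq1}\Psi=0$.} Let $H=\pi_i\Psi$ with $i\leq0$, viewed as a presheaf of sets. By Lemma \ref{local}, every $x\in H(P)$ is killed by a cover $P_0\to P$. Consider the full subcategory of $\J_{/P}$ of all maps killing $x$. On it, the endofunctor $P'\mapsto P'\times_PP_0$ maps naturally to the identity and to the constant functor at $P_0$. So this subcategory is weakly contractible. By Theorem A of Quillen, the zero section $\J\to\int H$ into the category of elements is a weak homotopy equivalence. Thus the colimit of $H$ in spaces is contractible.

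The functor $\Omega^\infty$ on connective spectra is conservative and preserves sifted colimits \cite[1.4.3.9]{HA}, so the colimit of $H$ in spectra vanishes. Now $\tau_{\leq0}\Psi$ is a sequential colimit of finite extensions of shifts of such presheaves. Hence $\colim\tau_{\leq0}\Psi=0$, and Step 2 gives the claim.

\emph{Step 4.} Put $\Gamma=\Omega\Omega^\infty\Psi=\Omega^\infty(\Omega\tau_{\geq1}\Psi)$. By Step 3, $\colim\Gamma$ is contractible. Two nullhomotopies of the same form differ by a loop, so $T\times T\simeq T\times\Gamma$ over the first projection. Sifted colimits of spaces commute with finite products. Therefore the first projection
\[\colim T\times\colim T\to\colim T\]
is an equivalence. Moreover $\colim T$ is nonempty, because the class of $q$ in $\pi_0\Psi(P)$ is killed by a cover. So $\colim T$ is contractible.
\end{proof}

\subsection{Form categories}

We now give two ways of producing locally connective structures. Let $(\C,\Phi)$ be a Poincar\'e heart category, and view $\Lambda$ as an object of $\Ind\C=\FunEx(\C^\op,\Sp)$. The closure of $\C_{\geq0}$ under colimits and extensions is the connective part of a t-structure on $\Ind\C$ \cite[1.4.4.11]{HA}. Let $\Lambda^\hs\to\Lambda$ be the connective cover, and set
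\[\Phi^\hs=\Phi\times_\Lambda\Lambda^\hs.\]
This is a Poincar\'e structure with the same duality as $\Phi$ and with linear part $\Lambda^\hs$.

\begin{lmm}\label{approx}
The structure $\Phi^\hs$ is locally connective, and $\Pn Q_\bullet(\C^\hs,\Phi^\hs)\to\Pn Q_\bullet(\C^\hs,\Phi)$ is an equivalence.
\end{lmm}
\begin{proof}
By Lemma \ref{local}(i), every connective object of the t-structure is locally connective, which gives the first claim. For $P\in\C^\hs$, the cofibre of $\Phi^\hs(P)\to\Phi(P)$ is $(\Lambda/\Lambda^\hs)(P)$, whose homotopy lies in negative degrees. So $\Omega^\infty\Phi^\hs(P)\simeq\Omega^\infty\Phi(P)$. The second claim follows, since $\Omega^\infty$ preserves limits.
\end{proof}

\begin{defi}\label{formcat}
A \emph{form category} is a weakly idempotent complete exact category $\E$ with a reduced functor $\phi:\E^\op\to\Sp_{\geq0}$ such that:
\begin{itemize}
\item[(i)] the cross-effect of $\phi$ is $\tau_{\geq0}\map(X,DY)$ for an equivalence of exact categories $D:\E^\op\to\E$;
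\item[(ii)] $\Omega^\infty\phi$ is a sheaf for the topology generated by the exact projections.
\end{itemize}
We define $\GW(\E,\phi)$ by the formulas of Section 1, which involve only $\E$, $D$ and the spaces of forms.
\end{defi}

Any duality on $\E$ gives a form category of symmetric forms, with $\Omega^\infty\phi(X)=\mathrm{Map}(X,DX)^{hC_2}$. When $\E$ is a 1-category and $\phi$ is discrete, (ii) is the quadratic left exactness of \cite{Sch24}. In that case, derived Poincar\'e structures are constructed in \cite{MS}.

Recall from \cite{SW} that $\Stab(\E)$ has a bounded heart structure with heart $\E$. It is a Verdier quotient $\pi:\mathcal A\to\Stab(\E)$ of the stable envelope $\mathcal A$ of the underlying additive category. Moreover $\Ind\mathcal A$ is the category of additive functors $\E^\op\to\Sp$, in which $Y\in\E$ corresponds to $\tau_{\geq0}\map(-,Y)$.

\begin{prop}\label{derived}
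For a form category $(\E,\phi)$, there is a structure $\Phi$ making $\Stab(\E)$ a locally connective Poincar\'e heart category, with a map $\phi\to\Phi|_\E$ which is an equivalence on $\Omega^\infty$.
\end{prop}
\begin{proof}
A reduced functor on $\E^\op$ with biadditive cross-effect extends uniquely to a reduced 2-excisive functor on $\mathcal A^\op$ \cite[Theorem 2.19]{BGMN}. By (i), the extension $\Phi_0$ of $\phi$ is a Poincar\'e structure whose duality extends $D$. Since $D$ is exact, this duality preserves the kernel of $\pi$. The left Kan extension $\Phi=\pi_!\Phi_0$ is then a Poincar\'e structure with the induced duality and with linear part $\Lambda=\pi_!\Lambda_0$ (see \cite[\S1.4]{CDH1} and \cite[\S1.1]{CDH2}). By Lemma \ref{covers}, the duality exchanges the two halves of the heart structure.

The functor $\Lambda_0$ is connective on $\E$, so it lies in the subcategory of $\Ind\mathcal A$ generated by $\E$ under colimits. Hence $\Lambda$ lies in the subcategory of $\Ind\Stab(\E)$ generated by $\E$ under colimits. By Lemma \ref{local}, $\Phi$ is locally connective.

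Call a map of presheaves of spectra on $\E$ a local equivalence if sheafification inverts it. These maps are closed under colimits and extensions. If $\Psi$ is locally connective, then $\tau_{\geq0}\Psi\to\Psi$ is a local equivalence, since its cofibre is bounded above and has zero homotopy sheaves. This applies to $\map(-,Y)$ for $Y\in\E$ and to $X\mapsto\B(X,X)$. Passing to colimits, the map $\phi\to\Phi|_\E$ is a local equivalence on linear parts and on the homotopy orbits of the bilinear parts. So it is a local equivalence.

Next, $\Phi|_\E$ is a sheaf. The \v Cech nerve of an exact projection is a 1-skeletal colimit diagram in $\Stab(\E)$, so exact functors restrict to sheaves. Applying this in each variable shows that $X\mapsto\B(X,X)$ is a sheaf. The functor $X\mapsto\B(X,X)^{tC_2}$ is exact, and $\Phi$ is the pullback $\Lambda\times_{\B^{tC_2}}\B^{hC_2}$ \cite[\S1.3]{CDH1}. So $\Phi|_\E$ is a sheaf, and is the sheafification of $\phi$. Since $\Omega^\infty$ commutes with sheafification, (ii) gives the last claim.
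\end{proof}

\section{Theorems of the heart}
\subsection{Resolution and the theorem of the heart for forms}

For a Poincar\'e heart category $\C$, write $\C_n=\C_{[-n,n]}$. Each $\C_n$ defines a Poincar\'e pair. It is also the heart of the heart structure $(\C_{\geq-n},\C_{\leq n})$, so (S1) shows that all the maps $\BQ(\C_n)\to\BQ(\C)$ are equivalences. The hermitian counterpart is the following.

\begin{thm}[Hermitian resolution theorem]\label{res}
If $\C$ is locally connective and $n\geq1$, the inclusion $\kappa:\C_{n-1}\to\C_n$ induces an equivalence on $\BQh$.
\end{thm}
\begin{proof}
By Lemma \ref{Lprops}(i), it suffices to show that $\Lc(\kappa)$ is an equivalence. Let $\Zc_p=\Zc_p(\C)\subset Q_{p+1}\C$ consist of the flags with $M\in\C_n$ and, for all $i$,
\[L_i\in\C_{[-n,-n]},\qquad M/L_i\in\C_{\geq-n+1},\qquad M/N_i\in\C_{[n,n]},\qquad N_i\in\C_{\leq n-1}.\]
These conditions are closed under extensions, and the duality exchanges the first two with the last two. The simplicial operators fixing the last vertex make $\Zc_\bullet$ a simplicial pair, and $M$ augments it to $\C_n$.

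\emph{Step 1: $|\Lc(\Zc_\bullet)|\simeq\Lc(\C_n)$.} By Lemma \ref{chains}, the fibre of $\Pn\Zc_\bullet\to\Pn\C_n$ over $M$ is the nerve of $\Surg(M)$, up to reversal. Proposition \ref{contr} gives $|\Pn\Zc_\bullet|\simeq\Pn\C_n$.

By Lemma \ref{closure}, this also applies to $Q_k\C$. Its heart structure is defined on graded pieces, so $\Zc_p(Q_k\C)=Q_k\Zc_p(\C)$ and $(Q_k\C)_n=Q_k(\C_n)$. Realizing in $k$, we obtain
\[|\BQh(\Zc_\bullet)|\simeq\BQh(\C_n).\]
The same statement for $\Hyp(\C)$ reads $|\BQ(\Zc_\bullet)|\simeq\BQ(\C_n)$, because $\Zc_p(\Hyp\C)=\Hyp\Zc_p(\C)$. Now apply Lemma \ref{Lprops}(ii).

\emph{Step 2: the simplicial spectrum $\Lc(\Zc_\bullet)$ is constant.} It suffices to show that each degeneracy $s:\Zc_0\to\Zc_p$ is an equivalence on $\Lc$. It has a retraction $r$, which keeps only $L_p\to N_p\to M$. We show that $\Lc(sr)$ is the identity.

Put $\mathcal D=\FunEx(Q_{p+1}\C,\C)$. By (P1) and (P4), Poincar\'e endofunctors of $Q_{p+1}\C$ are Poincar\'e objects of $Q_{p+1}\mathcal D$, so Lemma \ref{chains} describes them. The identity corresponds to the functor $M\in\Pn\mathcal D$ with the chain of functors $L_0\to\dots\to L_p$ in $\Iso(M)$. The composite $sr$ corresponds to the constant chain at $L_p$. Make $L_i\oplus L_p$ an object of $\Iso(M)$ through its map to $L_p$. We obtain a third chain and natural transformations
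\[L_\bullet\longrightarrow L_\bullet\oplus L_p\longrightarrow L_p.\]

Let $g$ be the Poincar\'e endofunctor given by the middle chain. For $X\in\Zc_p$, the flag $gX$ has the same $M$ as $X$. It satisfies the first two conditions, because $L_i(gX)=L_i(X)\oplus L_p(X)$ and $L_i(X)\to M$ factors through this sum. Applying this to $DX$ gives the last two conditions. So $g$ preserves $\Zc_p$.

Lemma \ref{squares} now gives a cobordism between $g$ and the identity, and one between $sr$ and $g$. Their surgery data are flags with $N_i=M=0$, whose $i$-th $L$-entries are $\Omega L_p$ and $L_i$ respectively. A flag with $N_i=M=0$ lies in $\Zc_p$ as soon as its $L$-entries lie in $\C_{[-n,-n]}$. So the first datum sends $\Zc_p$ into $\Omega\Zc_p$, and the second sends it into $\Zc_p$. Proposition \ref{bord} gives $\mathrm{id}\simeq\Lc(g)\simeq\Lc(sr)$.

\emph{Step 3.} By Steps 1 and 2, the augmentation $\tau:\Zc_0\to\C_n$ is an equivalence on $\Lc$. For a flag in $\Zc_0$, the object $N_0/L_0$ is an extension of $M/L_0$ by $\Omega(M/N_0)$, and also of $\Sigma L_0$ by $N_0$. It therefore lies in $\C_{n-1}$, and we get a map of pairs $\rho:\Zc_0\to\C_{n-1}$. This map has the section $M\mapsto(0\to M=M)$.

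The tautological cobordism $N_0/L_0\leftarrow N_0\to M$ from $\kappa\rho$ to $\tau$ has surgery datum $L_0\in\C_n$. By Proposition \ref{bord}, $\Lc(\kappa)\Lc(\rho)\simeq\Lc(\tau)$. Hence $\Lc(\rho)$ has both a left and a right inverse. It is thus an equivalence, and so is $\Lc(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By boundedness, $\BQh(\C)=\colim_n\BQh(\C_n)$. If $\C$ is locally connective, Theorem \ref{res} therefore gives $\BQh(\C^\hs)\simeq\BQh(\C)$. Together with (S1), this gives $\GW(\C^\hs,\Phi)\simeq\GW(\C,\Phi)$. In general, we apply this to $\Phi^\hs$ and use Lemma \ref{approx}. Theorem \ref{B} follows by applying Theorem \ref{A} to the structure of Proposition \ref{derived}.
\end{proof}

\begin{rmq}
All shifted Grothendieck--Witt spaces are covered too. Let $\C$ be locally connective, and let $a\leq b$ with $b\geq0$. The heart structure $(\C_{\geq a},\C_{\leq b})$ is compatible with the duality of $\Phi^{[a+b]}$. Every object of its heart is covered by some $\Sigma^aP$ with $P\in\C^\hs$, and there the linear part is $\Sigma^b\Lambda(P)$. So $\Phi^{[a+b]}$ is locally connective, and $\GW(\C_{[a,b]},\Phi^{[a+b]})\simeq\GW(\C,\Phi^{[a+b]})$.
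\end{rmq}

\subsection{The theorem of the heart for endomorphisms}

Let $\End(\C)=\mathrm{Fun}(B\mathbb N,\C)$. An arrow $(P,g)\to(X,f)$ is a map $e:P\to X$ with a homotopy $eg\simeq fe$. For a weight structure, $g$ can always be found by lifting $fe$ along a cover $e$. In general we enlarge the cover and use a companion matrix.

\begin{prop}\label{endheart}
Let $\C$ have a bounded heart structure, and assume one of the following:
\begin{itemize}
\item[(a)] $\Ext^i(P,P')$ is a noetherian right $\Ext^0(P,P)$-module for all $i\geq1$ and $P,P'\in\C^\hs$.
\item[(b)] The homotopy category of $\C$ is linear over a commutative ring $A$, and every endomorphism is annihilated by a monic polynomial in $A[t]$.
\end{itemize}
Then $(\End(\C_{\geq0}),\End(\C_{\leq0}))$ is a bounded heart structure on $\End(\C)$, and $\K(\End(\C^\hs))\to\K(\End(\C))$ is an equivalence. In particular, Theorem \ref{C} holds.
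\end{prop}
\begin{proof}
The closure axioms and boundedness are clear. By Lemma \ref{covers} and (S1), it suffices to cover each $(X,f)$ with $X\in\C_{\geq0}$. Choose a cover $e:P\to X$ and put $R=\Ext^0(P,P)$. We claim that there is a relation
\[f^re=\sum_{i<r}f^ie\,a_i\qquad\text{with } r\geq1 \text{ and } a_i\in R.\]
In case (b) this is immediate. In case (a), Lemma \ref{covers} shows that $X/P$ is a finite extension of objects $\Sigma^iP'$ with $i\geq1$ and $P'\in\C^\hs$. So $\Ext^0(P,X/P)$ is a noetherian $R$-module, and so is its submodule $\Ext^0(P,X)/eR$. The ascending chain of submodules $\sum_{i<r}f^ieR$ therefore stabilizes, which proves the claim.

The map $e'=(e,fe,\dots,f^{r-1}e):P^r\to X$ is again a cover. The companion matrix $g$ of the relation satisfies $e'g\simeq fe'$, so $(P^r,g)$ covers $(X,f)$.
\end{proof}

Theorem \ref{A} now applies to $\End(\C)$. Note that the heart $\End(\C^\hs)$ has non-split exact sequences even when $\C$ carries a weight structure.

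\begin{cor}\label{GWEnd}
Let $\C$ be a Poincar\'e heart category satisfying (a) or (b). For every Poincar\'e structure $\Phi$ on $\End(\C)$ whose duality lifts that of $\C$, we have $\GW(\End(\C^\hs),\Phi)\simeq\GW(\End(\C),\Phi^\hs)$. \qed
\end{cor}

We turn to Theorem \ref{D}. Its geometric input is the following lemma. Varieties which are proper over an affine scheme were studied by Goodman and Landman \cite{GL}; we give a proof of the statement we need.

\begin{lmm}\label{semiaffine}
Let $X$ be separated and of finite type over a noetherian ring, and put $A=\Gamma(X,\Oc_X)$. If $\Gamma(Y,\Oc_Y)$ is integral over $A$ for every integral closed subscheme $Y\subset X$, then $X$ is proper over $A$.
\end{lmm}
\begin{proof}
Suppose not, and choose a minimal reduced closed subscheme $Y$ which is not proper over $A$. It is irreducible, and $A'=\Gamma(Y,\Oc_Y)$ is a domain integral over $A$. Hence $Y$ is not proper over $A'$, whereas every closed subscheme $Y'\subsetneq Y$ is.

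By Nagata's theorem \cite[Tag 0F41]{Stacks}, $Y$ is a dense open subscheme of an integral scheme $\bar Y$ proper over $A'$. We have $\Gamma(\bar Y,\Oc)=A'$, so the fibres of $\bar Y\to\Spec A'$ are connected \cite[Tag 03H2]{Stacks}. Pick $y\in\bar Y\setminus Y$, with image $\mathfrak p\in\Spec A'$.

Suppose first that $\mathfrak p$ contains an element $b\neq0$, and let $Y'=V(b)\subsetneq Y$. The map $A'/b\to\Gamma(Y',\Oc)$ is injective, so the proper morphism $Y'\to\Spec(A'/b)$ is dominant, hence surjective. The fibre $Y_{\mathfrak p}=Y'_{\mathfrak p}$ is therefore nonempty and proper. It is then open and closed in the connected scheme $\bar Y_{\mathfrak p}$, although it misses $y$. This is a contradiction.

Suppose next that $\mathfrak p=0$, and let $F$ be the fraction field of $A'$. Choose a curve in $\bar Y_F$ which meets $Y_F$ and passes through a closed point of the complement. Its intersection with $Y_F$ is a closed curve in $Y_F$ which is not proper. By minimality, the closure of this curve in $Y$ is all of $Y$. So $Y_F$ is a non-proper integral curve, and hence affine. This contradicts $\Gamma(Y_F,\Oc)=F$.
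\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
A regular separated noetherian scheme has an ample family of line bundles \cite[II.2.2.7.1]{SGA6}. So $\Perf(X)$ has a bounded heart structure with heart $\Vect(X)$, by \cite[\S2.3]{Sau}. Put $A=\Gamma(X,\Oc_X)$. For $(F,f)\in\End(\Perf(X))$, letting $t$ act by $f$ makes the homology sheaves $\mathcal H_i(F)$ coherent sheaves on $X\times\mathbb A^1$. Their scheme-theoretic support $Z_F$ is finite over $X$.

Assume (i). Then $Z_F$ is proper over $A$, so $t\in\Gamma(Z_F,\Oc)$ is integral over $A$ \cite[Tag 03GQ]{Stacks}. Hence some monic $p\in A[t]$ is such that $p(f)$ vanishes on all homology sheaves. As $F$ is bounded, $p(f)$ is nilpotent. Thus condition (b) of Proposition \ref{endheart} holds, which gives (ii). This argument uses the ample family but not regularity. Clearly (ii) implies (iii).

Now assume that (i) fails. Call an integral closed subscheme $Z\subset X\times\mathbb A^1$ \emph{unbounded} if it is finite over $X$ and no monic polynomial in $A[t]$ vanishes on it. Lemma \ref{semiaffine} provides a function on some integral closed $Y\subset X$ which is not integral over $A$, and its graph is unbounded. Among the unbounded subschemes containing this graph, choose a maximal one $Z$; this is possible because the graph has finite codimension. Let $\eta$ be the generic point of $Z$.

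If $\eta\in Z_F$, then any irreducible component of $Z_F$ containing $\eta$ is unbounded, and so equals $Z$. The stalks $\mathcal H_i(F)_\eta$ therefore always have finite length. By the long exact sequence in homology, the formula
\[\chi(F,f)=\sum_i(-1)^i\operatorname{length}\mathcal H_i(F)_\eta\]
defines a homomorphism $\chi:\K_0(\End(\Perf(X)))\to\mathbb Z$.

If $F$ is a vector bundle, the Cayley--Hamilton theorem gives a monic polynomial in $A[t]$ which kills $f$. So $\eta\notin Z_F$, and $\chi$ vanishes on the image of $\K_0(\End(\Vect(X)))$. On the other hand, the pushforward of $\Oc_Z$ to $X$ is coherent, hence perfect by regularity. With the endomorphism $t$, it has $\chi=1$. Thus (iii) fails.
\end{proof}

\begin{ex}
Let $X=\mathbb A^2_k\setminus\{0\}$ for a field $k$. The morphism $X\to\Spec\Gamma(X,\Oc_X)=\mathbb A^2_k$ is not proper, so
\[\K_0(\End(\Vect(X)))\to\K_0(\End(\Perf(X)))\]
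is not surjective. Since $X$ is the union of two affine open sets, the mapping spectra between vector bundles are $(-1)$-connective. So (S2) already fails when the connectivity axiom of a weight structure is weakened by a single degree, and even when the heart is a 1-category. By contrast, the theorem holds for every projective scheme over a noetherian ring, by Proposition \ref{endheart}(a).
\end{ex}

\end{document}
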